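\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round,authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qv}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{defin}{Definition}
\allowdisplaybreaks

\title{The conditions of Novikov and Kazamaki without stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruf's abstract Novikov-Kazamaki condition for the martingale property of $\mathcal E(L)$ bounds the expectation of a function of $(L,\qv L)$ over all stopping times. We determine exactly for which continuous functions the terminal time, or deterministic times, suffice. This follows from a characterization that contains Ruf's theorem and its converse. For functions with Lipschitz logarithm we give a deterministic test, sharp up to a factor $\exp(c\sqrt{t\log\log t})$ whose order cannot be lowered. We also obtain a self-normalized form of Novikov's condition, in which the exponent $\qv L_T/2$ is lowered to $L_T^2/(2\qv L_T)+\psi(\qv L_T)$ on a wedge. For nondecreasing $\psi$, it is sufficient if and only if $\int^\infty\sqrt{\psi(t)}\,t^{-3/2}\dd t=\infty$.
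\end{abstract}

\section{Introduction}

Let $Z^L=\mathcal E(L)=\exp(L-\qv L/2)$ be a continuous, nonnegative local martingale on a filtered probability space that satisfies the usual conditions. As in \citet{Ruf}, $L$ is a continuous local martingale on $[0,T_0)$ with $L_0=0$, where $T_0$ is the time at which $Z^L$ reaches zero and $\qv L$ reaches infinity. Fix a horizon $T\in(0,\infty]$, and let $\mathcal T$ consist of the stopping times bounded by $(T-1/n)\wedge n$ for some $n\in\N$. We say that $Z^L$ is a \emph{martingale} if it is a uniformly integrable martingale on $[0,T]$, that is, if $\E[Z^L_T]=1$. Throughout, $B$ is a Brownian motion.

Theorem~1 of \citet{Ruf} states that $Z^L$ is a martingale if
\begin{align}\label{E run}
 \sup_{\tau\in\mathcal T}\E\left[f(L_\tau,\qv L_\tau)\1_{\{Z^L_\tau>0\}}\right]<\infty
\end{align}
for a continuous function $f:\R\times[0,\infty)\to[0,\infty)$ such that
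\begin{align}\label{E Ruf}
 \limsup_{t\uparrow\infty}f(B_t+t,t)\,e^{-B_t-t/2}=\infty\quad\text{almost surely.}
\end{align}
The supremum in \eqref{E run} is not determined by the one-dimensional laws of $(L,\qv L)$. It can be dropped in Novikov's condition, by monotonicity, but not in Kazamaki's. We shall determine when it can be dropped.

For a second function $g:\R\times[0,\infty)\to[0,\infty)$, put $g^L_t:=g(L_t,\qv L_t)$ if $\qv L_t<\infty$, and $g^L_t:=\liminf_{s\uparrow T_0}g(L_s,\qv L_s)$ otherwise. We consider the terminal condition
\begin{align}\label{E term}
 \E\left[g^L_T\right]<\infty,
\end{align}
and call $(f,g)$ a \emph{criterion} if \eqref{E run} and \eqref{E term} together imply that $Z^L$ is a martingale, for every $L$ on every filtered probability space. The case $g=0$ is Ruf's setting. The case $f=0$ involves no stopping times.

Let $X$ be the coordinate process on Wiener space, with Wiener measure $\W$ and augmented filtration $\{\CW_t\}_{t\ge0}$, and write
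\[
 Z_t:=e^{X_t-t/2},\qquad F_t:=f(X_t,t),\qquad G_t:=g(X_t,t).
\]
A \emph{detour} is a pair $(\tau,M)$ of a bounded stopping time $\tau$ and a nonnegative, uniformly integrable $\W$-martingale $M$ with $M=Z$ on $[0,\tau]$. Under $\dd\Q^M:=M_\infty\dd\W$, the process $X$ has unit drift until $\tau$, although its law on the whole time axis is absolutely continuous with respect to $\W$. The \emph{score} of the detour is
\[
 \Xi:=\inf_{t\ge\tau}\ \max\left\{\frac{G_t}{M_t},\ \max_{s\le t}\frac{F_s}{M_s}\right\},
\]
which is well defined $\Q^M$-almost surely. In Section~\ref{S proof} we prove the following result.

\begin{thm}[Characterization of the Novikov-Kazamaki conditions]\label{T main}
For continuous functions $f,g:\R\times[0,\infty)\to[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(f,g)$ is a criterion;
\item[(ii)] for every $L$, \eqref{E run} and $\sup_{t<T}\E[g^L_t]<\infty$ together imply that $Z^L$ is a martingale;
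\item[(iii)] for all $K,\varepsilon>0$ there is a detour with $\Q^M(\Xi\le K)\le\varepsilon$.
\end{enumerate}
The implication from (iii) to (i) also holds if $g$ is only Borel measurable.
\end{thm}

If $g=0$, then $\Xi=\max_{s\le\tau}F_s/Z_s$, and (iii) is exactly \eqref{E Ruf}. We thus recover Ruf's theorem, together with its converse. If $f=0$, then (iii) asks that the drift can be switched off in such a way that $G/M$ stays large forever.

Condition (iii) is exact, but it involves a search over martingales. For regular functions, a search over deterministic paths gives nearly the same answer. Set $\ell(t):=\sqrt{t\log\log t}$ for $t\ge16$ and $\ell(t):=\ell(16)$ for $t<16$. For an absolutely continuous path $\gamma$, write $I_\gamma(t):=\frac12\int_0^t\dot\gamma(u)^2\dd u$.

\begin{defin}[Escape path]
Let $c\in\R$ and $s>0$. A \emph{$c$-escape path from $s$} is an absolutely continuous $\gamma:[0,\infty)\to\R$, with $\gamma(t)=t$ on $[0,s]$ and $I_\gamma(\infty)<\infty$, such that for some $r\in[s,\infty]$,
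\begin{align*}
 \log g(\gamma(t),t)&\ge I_\gamma(t)+c\,\ell(t)\quad\text{for all }t\in[s,r),\\
 \log f(\gamma(r),r)&\ge I_\gamma(r)+c\,\ell(r)\quad\text{if }r<\infty.
\end{align*}
\end{defin}

\begin{thm}[Deterministic test]\label{T path}
Let $f,g$ be as in Theorem~\ref{T main} and let $\kappa\ge1$. Suppose that both $u=f$ and $u=g$ satisfy $u(x,t)\le e^{\kappa|x-y|}u(y,t)$ and $u(0,t)\le e^{\kappa(1+t)}$ for all $x,y,t$. Put $c=11\kappa^2$.
\begin{enumerate}
\item[(a)] If there are $c$-escape paths from arbitrarily large times, then $(f,g)$ is a criterion.
\item[(b)] If $(f,g)$ is a criterion, then there are $(-c)$-escape paths from arbitrarily large times.
\end{enumerate}
\end{thm}

The test leaves a gap of order $\ell$ in the exponent. Example~\ref{Ex gap} shows that this order cannot be lowered in either half. For the next two families we close the gap. Lower and upper functions are recalled in the Appendix. We call a continuous $\varphi:[0,\infty)\to(0,\infty)$ a \emph{regular boundary} if, for large $t$, $\varphi(t)/\sqrt t$ increases to infinity and $\varphi(t)/t$ decreases to zero.

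\begin{thm}[Self-normalized Novikov condition]\label{T self}
Let $\psi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, let $w:\R\to[0,\infty)$ be continuous and strictly positive on $(-\infty,1)$, and let $\varphi_0,\varphi_1$ be regular boundaries. Define
\begin{align}\label{E g self}
 g(x,t):=\exp\left(\frac{x^2}{2t}+w\Big(\frac xt\Big)\psi(t)\right)\1_{\{t>1,\ -\varphi_0(t)<x<t-\varphi_1(t)\}}.
\end{align}
The conditions $\qv L_T<\infty$ and $\E[g(L_T,\qv L_T)]<\infty$ imply, for every $L$, that $Z^L$ is a martingale if and only if $\varphi_0$ is an upper function, $\varphi_1$ is a lower function, and
\begin{align}\label{E DC}
 \int_1^\infty\frac{\sqrt{\psi(t)}}{t^{3/2}}\,\dd t=\infty.
\end{align}
\end{thm}

For instance, if $\qv L_T<\infty$, then
\begin{align}\label{E simple}
 \E\left[\exp\left(\frac{L_T^2}{2\qv L_T}+\frac{\qv L_T}{\log^2(e+\qv L_T)}\right)\1_{\{|L_T|<\qv L_T\}}\right]<\infty
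\end{align}
suffices, and the proof shows that no higher power of the logarithm does. Theorem~\ref{T self} also implies Novikov's condition and its refinement by the law of the iterated logarithm; see Example~\ref{Ex Novikov}.

The second family is the mixed Novikov-Kazamaki family
\[
 S^{L,a,\phi}:=\exp\left(aL+\left(\frac12-a\right)\qv L-|a-1|\phi(\qv L)\right)\1_{\{Z^L>0\}}.
\]
Corollary~1 of \citet{Ruf} shows that $\sup_{\tau\in\mathcal T}\E[S^{L,a,\phi}_\tau]<\infty$ suffices whenever $a\ne1$ and $\phi$ is a lower function. At the terminal time the answer depends on $a$.

\begin{cor}[The mixed conditions at the terminal time]\label{C mixed}
Let $a\in\R$, and let $\phi$ be continuous with $\sup_{s,t}(|\phi(t)-\phi(s)|-\delta|t-s|)<\infty$ for every $\delta>0$. The conditions $\qv L_T<\infty$ and $\E[S^{L,a,\phi}_T]<\infty$ imply, for every $L$, that $Z^L$ is a martingale if and only if either $a<1/2$ and $\phi$ is a lower function, or $a=1/2$ and $-\phi$ is an upper function.
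\end{cor}

Thus $\E[\exp(L_T/2+\chi(\qv L_T)/2)]<\infty$ is a valid form of Kazamaki's criterion, for $\chi$ as regular as $\phi$ above, exactly when $\chi$ is an upper function.

\subsection*{Review of related literature}

The classical conditions are those of \citet{Nov72} and \citet{Kaz}. Lower functions were brought in by \citet{Nov79} and developed by \citet{KS} and \citet{CS}. In particular, sufficiency for $a=0$ in Corollary~\ref{C mixed} is known. \citet{Kry02,Kry19} gives elementary proofs of other refinements. Among these results, those that need no supremum over stopping times either concern the law of $\qv L_T$ alone or assume in addition a martingale or submartingale property. Section~3.3 of \citet{Ruf} examines deterministic times for $S^{L,a,0}$. It shows that they suffice if $Z^{aL}$ is already known to be a martingale, and that they do not suffice in general.

Ruf's theorem has since been extended in two ways. \citet{LR} treat processes with jumps, and \citet{Chik} lets the parameter $a$ be a predictable process. Both obtain conditions that are necessary and sufficient, in the sense that each martingale satisfies one of them for a suitable choice of auxiliary process or function. Chikvinidze observes that Ruf's theorem is itself necessary in this sense. These Novikov-Kazamaki conditions all retain the supremum over stopping times. Our question is which functions yield a valid condition, and for which of them that supremum can be removed. We treat only continuous $L$.

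Several of our tools are borrowed. Reading the loss of mass as a probability under a change of drift is the idea behind Ruf's proof. The recursion in Subsection~\ref{SS game} is that of a Dynkin game \citep[Chapter~VI]{Neveu}. Certifying the value of a stopping problem by a martingale is the duality of \citet{Rogers}, which we use in the multiplicative form of \citet{Jam}. The functional $I_\gamma$ is the Cameron-Martin energy. The statistic $x^2/(2t)=\max_\beta(\beta x-\beta^2t/2)$ is familiar from sequential analysis; see \citet{RS}. Condition \eqref{E DC} has the form of a Denjoy-Carleman condition, although we do not use the theory of quasi-analytic functions.

\section{Proof of the characterization}\label{S proof}

We first reduce the failure of a criterion to a statement about Brownian stopping times. A stopping game then produces either such a stopping time or the detours in (iii). Expectations on Wiener space are taken under $\W$.

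\subsection{Stopped Brownian motion}

Put $Z_\infty:=0$ and $G_\infty:=\liminf_{t\uparrow\infty}G_t$. For a stopping time $\sigma$ with values in $[0,\infty]$, optional stopping gives
\[
 p(\sigma):=\lim_{m\uparrow\infty}\E[Z_m\1_{\{\sigma>m\}}]=1-\E[Z_\sigma].
\]
If $\sigma$ is a hitting time, then $p(\sigma)$ is the probability that a Brownian motion with unit drift is never stopped. We call $\sigma$ a \emph{counterexample} if
\[
 p(\sigma)>0,\qquad \E[G_\sigma]<\infty,\qquad \sup_\rho\E[F_{\rho\wedge\sigma}]<\infty,
\]
where $\rho$ ranges over the bounded stopping times.

\begin{lemma}[Hiding a stopping time from deterministic times]\label{L hide}
Let $f$ be continuous and $g$ be Borel. If $\sigma$ is a counterexample, then there is a process $L$ with $\qv L_T=\sigma$ that satisfies \eqref{E run} and $\sup_{t\le T}\E[g^L_t]<\infty$, and for which $Z^L$ is not a martingale.
\end{lemma}

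\begin{proof}
After rescaling time we may assume that $T>2$. Enlarge the filtration at time zero by an independent random variable $U$, uniform on $[0,1]$, and put
\[
 C_s:=\int_0^s\frac{e^{-u}}{1+G_u}\dd u,\qquad A_t:=\inf\{s\ge0:U+C_s>t\}.
\]
Then $A$ is a continuous time change with values in $[0,\infty]$, and $A_2=\infty$. In the time-changed filtration, $L:=X_{A\wedge\sigma}$ is a continuous local martingale on $[0,T_0)$, with $\qv L=A\wedge\sigma$ and $\E[Z^L_T]=\E[Z_\sigma]<1$. Condition \eqref{E run} follows by conditioning on $U$ and using Fatou's lemma. For each $t\le T$,
\[
 g^L_t\le g(0,0)+G_\sigma+G_{A_t}\1_{\{0<A_t<\infty\}}.
\]
For $s\in(0,\infty)$, we have $A_t=s$ exactly when $U=t-C_s$. Hence the conditional expectation of the last term, given $X$, is at most $\int_0^\infty G_s\dd C_s\le1$.
\end{proof}

\subsection{A stopping game}\label{SS game}

\begin{lemma}[Dichotomy]\label{L dich}
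If $f$ and $g$ are continuous, then there is a counterexample or (iii) holds.
\end{lemma}

\begin{proof}
A counterexample for $(f+1,f+g+1)$ is also one for $(f,g)$. The score of a detour for the first pair is at most $2\Xi+\sup_t1/M_t$, and $\Q^M(\sup_t1/M_t>K)\le1/K$. So (iii) for the first pair implies (iii) for the second. We may therefore assume that $1\le f\le g$.

\emph{Step 1: the value of the game.}
Put $S_0=0$. Let $S_{k+1}$ be the minimum of $S_k+1$ and the first time after $S_k$ at which $F$ or $G$ has doubled or halved relative to its value at $S_k$. By continuity, $S_k\uparrow\infty$. Write $\E_k:=\E[\,\cdot\,|\CW_{S_k}]$ and $\eta_k:=\inf_{j\ge k}G_{S_j}\in[1,2^kG_0]$. For $n\in\N$, define
\[
 V^n_n:=F_{S_n}\vee\E_n[\eta_n],\qquad
 V^n_k:=F_{S_k}\vee\left(G_{S_k}\wedge\E_k[V^n_{k+1}]\right)\quad(k<n).
\]
Backward induction gives $F_{S_k}\vee\E_k[\eta_k]\le V^n_k\le G_{S_k}$. In particular $V^{n+1}_n\ge V^n_n$, so $V^n_k$ increases in $n$ to a limit $V_k$. This limit obeys the same bounds, and
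\begin{align}\label{E rec}
 V_k=F_{S_k}\vee\left(G_{S_k}\wedge\E_k[V_{k+1}]\right).
\end{align}

For $t\in[S_k,S_{k+1})$, set $Y_t:=\E[V_{k+1}|\CW_t]$. On the same interval, set $Y^n_t:=\E[V^n_{k+1}|\CW_t]$ if $k<n$, and $Y^n_t:=\E[\eta_n|\CW_t]$ if $k\ge n$. Brownian martingales are continuous. Thus these processes are right-continuous and jump only at the times $S_k$, with $Y_{S_k-}=V_k$ for $k\ge1$ and $Y^n_{S_k-}=V^n_k$ for $1\le k\le n$. For each $t$, $Y^n_t\to Y_t$ almost surely. The choice of the times $S_k$ gives
\begin{align}\label{E Y}
 1\le Y^n\le 4G\wedge2^nG_0,\qquad 1\le Y,\qquad Y_{S_k}\le2V_k.
\end{align}
For the last bound, note that by \eqref{E rec} either $\E_k[V_{k+1}]\le V_k$, or $V_k=G_{S_k}$ and $V_{k+1}\le2G_{S_k}$. For $K\ge V_0$, put
\[
 \tau_K:=\inf\{t:Y_t>KZ_t\},\qquad\tau^n_K:=\inf\{t:Y^n_t>KZ_t\}.
\]

\emph{Step 2: if $p(\tau_K)>0$ for some $K\ge V_0$, there is a counterexample.}
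Since $Z_t\to0$, the time $\tau_K$ is finite, and \eqref{E Y} gives $Y_{\tau_K}\le2KZ_{\tau_K}$. Let $j$ be the first index with $S_j>\tau_K$. Then $\E[V_j]=\E[Y_{\tau_K}]\le2K$. Put
\[
 \nu:=\inf\{k\ge j:V_k=G_{S_k}\},\qquad\sigma:=S_\nu,
\]
with $S_\infty:=\infty$. Clearly $p(\sigma)\ge p(\tau_K)>0$.

By \eqref{E rec}, $V_k\ge\E_k[V_{k+1}]$ on $\{V_k<G_{S_k}\}$. So $V$ is a nonnegative supermartingale from index $j$ to index $\nu$. On $\{\nu<\infty\}$ it ends at $G_\sigma$. On $\{\nu=\infty\}$ its limit is at least $\lim_k\E_k[\eta_l]=\eta_l$ for every $l$, and hence at least $G_\infty$. Therefore $\E[G_\sigma]\le2K$.

Given a bounded stopping time $\rho$, let $i\le\nu$ be the first index with $S_i\ge\rho\wedge\sigma$. Then $F_{\rho\wedge\sigma}\le4F_{S_i}\le4V_i$. On $\{i<j\}$ we have $S_i\le\tau_K$, so that $V_i\le KZ_{S_i}$. On $\{i\ge j\}$ the supermartingale property applies. Together these give $\E[F_{\rho\wedge\sigma}]\le4(K+2K)$.

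\emph{Step 3: if $p(\tau_K)=0$ for all $K\ge V_0$, then (iii) holds.}
Fix $K\ge V_0$ and $\varepsilon>0$, and choose $m$ with $\E[Z_m\1_{\{\tau_K\ge m\}}]<\varepsilon$. On $\{\tau_K<m\}$ there is a rational $t<m$ with $Y_t>KZ_t$, so $\tau^n_K<m$ for all large $n$. We can thus fix $n$ such that $H:=\{\tau^n_K<m\}$ satisfies $\E[Z_m\1_{H^c}]<\varepsilon$.

Put $\tau:=\tau^n_K\wedge m$. Let $\rho$ be the first time $S_k>\tau$ with $k\le n$ and $V^n_k=F_{S_k}$, and $\rho:=\infty$ if there is none. Let $\widehat Y$ be the continuous martingale obtained from $Y^n$ by removing its jumps. Define $M=Z$ on $[0,\tau]$ and
\[
 \dd M_t=\1_H\1_{\{t\le\rho\}}\frac{M_t}{Y^n_t}\,\dd\widehat Y_t\qquad(t>\tau).
\]
On $H$, the ratio $Y^n/M$ is at least $K$ at time $\tau$, and on $[\tau,\rho)$ it changes only when $Y^n$ jumps. These jumps are upward, because $V^n_k>F_{S_k}$ implies $V^n_k\le Y^n_{S_k}$. Consequently, on $H$,
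\[
 KM\le Y^n\le4G\quad\text{on }[\tau,\rho),\qquad KM_\rho\le Y^n_{\rho-}=F_\rho\quad\text{if }\rho<\infty.
\]
The local martingale $M$ is dominated by the integrable variable $\max_{t\le m}Z_t+2^nG_0/K$. Hence $(\tau,M)$ is a detour. Its score is at least $K/4$ on $H$, and $\Q^M(H^c)=\E[Z_m\1_{H^c}]<\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{T main}}

If $t_n\uparrow T$, then $g^L_T\le\liminf_ng^L_{t_n}$, so (i) implies (ii) by Fatou's lemma. By Lemma~\ref{L hide}, (ii) rules out counterexamples, so (ii) implies (iii) by Lemma~\ref{L dich}.

Now assume (iii), with $g$ Borel, and let $L$ satisfy \eqref{E run} and \eqref{E term}. Denote the supremum in \eqref{E run} by $C$. We apply the Dambis-Dubins-Schwarz theorem \citep[Theorem~V.1.7]{RY}. On an extension of the probability space, it provides a Brownian motion $X$ with $L=X_{\qv L}$, in a filtration for which $\sigma:=\qv L_T$ is a stopping time. Thus $Z^L_T=Z_\sigma$ and $g^L_T=G_\sigma$. Take a detour and regard it as a functional of this $X$. Then $M$ is a uniformly integrable martingale in the same filtration. Put $\dd\Q:=M_\infty\dd\Prob$, fix $K>0$, and let $\rho:=\inf\{t:F_t>KM_t\}$.

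The event $\{\rho<\qv L_t\}$ is determined by the path of $L$ up to time $t$. Hence $\widetilde\rho:=\inf\{t:\qv L_t>\rho\}\wedge T$ is a stopping time of the original filtration. On $\{\rho<\sigma\}$ we have $\widetilde\rho<T$ and $\qv L_{\widetilde\rho}=\rho$. Fatou's lemma along $\widetilde\rho\wedge(T-1/n)\wedge n\in\mathcal T$ gives $\E[F_\rho\1_{\{\rho<\sigma\}}]\le C$. Therefore
\[
 \Q(\rho<\sigma)=\E[M_\rho\1_{\{\rho<\sigma\}}]\le\frac CK.
\]
On $\{\Xi>K,\ \tau<\sigma\le\rho\}$, the definition of the score forces $G_t>KM_t$ for all finite $t\in[\tau,\sigma]$. So $G_\sigma\ge KM_\sigma$ there, also when $\sigma=\infty$, and
\[
 \Q(G_\sigma\ge KM_\sigma)=\E[M_\sigma\1_{\{G_\sigma\ge KM_\sigma\}}]\le\frac{\E[g^L_T]}K.
\]
Since $\E[Z_{\sigma\wedge\tau}]=1$, we conclude that
\[
 1-\E[Z^L_T]\le\E[Z_\tau\1_{\{\sigma>\tau\}}]=\Q(\sigma>\tau)\le\Q^M(\Xi\le K)+\frac{C+\E[g^L_T]}{K}.
\]
By (iii), the right-hand side can be made arbitrarily small.\qed

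\section{Explicit forms of the criterion}

In this section the detours have the form $M=\mathcal E(\int h\,\dd X)$, where $h=1$ on $[0,\tau]$ and $\int_0^\infty h_t^2\dd t$ is bounded. By Girsanov's theorem, $B:=X-\int_0^\cdot h_t\dd t$ is then a $\Q^M$-Brownian motion. To show that a condition is insufficient, we exhibit a counterexample and appeal to Lemma~\ref{L hide}.

\subsection{Escape paths}

\begin{proof}[Proof of Theorem~\ref{T path}]
(a) Let $\gamma$ be a $c$-escape path from a large time $s$, and write $I=I_\gamma$. For finite $t\in[s,r]$, the growth assumptions and $|\gamma(t)|\le\sqrt{2tI(t)}$ give
\[
 I(t)\le\kappa(1+t+|\gamma(t)|)\le2\kappa t+\kappa^2t+I(t)/2.
\]
Thus $s\le2I(t)\le12\kappa^2t$. Use the detour with $\tau=s$ and $h=\dot\gamma$. Then $X=B+\gamma$ and $\log M_t=I(t)+B'_{2I(t)}$ for a Brownian motion $B'$, possibly on an extension.

By the law of the iterated logarithm, the event that $|B_u|\vee|B'_u|\le2\ell(u)$ for all $u\ge s$ has probability tending to one as $s\uparrow\infty$, uniformly in $\gamma$. On this event, for large $s$ and $t\in[s,r)$,
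\[
 \log\frac{G_t}{M_t}\ge c\,\ell(t)-2\kappa\ell(t)-2\ell(12\kappa^2t)\ge(c-10\kappa)\ell(t)\ge\ell(s).
\]
The same bound holds for $\log(F_r/M_r)$ if $r<\infty$. So $\Xi\ge e^{\ell(s)}$ on this event, and Theorem~\ref{T main} applies.

(b) Suppose that there is no $(-c)$-escape path from any $s\ge s_0$, where $s_0\ge16$. Put
\[
 \tau:=\inf\{t\ge s_0:|X_t-t|\ge2\ell(t)\}.
\]
This time is finite $\W$-almost surely. After increasing $s_0$, the law of the iterated logarithm gives $p(\tau)>0$. Define an adapted path $\gamma$ that follows $X$ at a distance:
\[
 \gamma(t)=t\quad(t\le\tau),\qquad\dot\gamma(t)=\frac{D_t}{\ell(t)}\quad(t>\tau),\qquad D:=X-\gamma.
\]
Write $I=I_\gamma$. The process $N:=\mathcal E(\int\dot\gamma\,\dd X)$ is a nonnegative supermartingale, and $\log N=I+\int\dot\gamma\,\dd D$.

We work on $\{\tau>s_0\}$, where $|D_\tau|=2\ell(\tau)$. Apply It\^o's formula to $D^2/(2\ell)$ and use $\ell'\ge0$ and $\ell(u)\ge\sqrt u$. For $t\ge\tau$ this gives
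\[
 \log N_t-I(t)\ge D_\tau+\frac{D_t^2}{2\ell(t)}-\frac{D_\tau^2}{2\ell(\tau)}-\int_\tau^t\frac{\dd u}{2\ell(u)}\ge\frac{D_t^2}{2\ell(t)}-5\ell(t).
\]
Moreover, $D_t^2/(2\ell(t))\ge\kappa|D_t|-\kappa^2\ell(t)/2$. For $t\in[s_0,\tau]$ we have instead $\log N_t-I(t)=D_t$ and $|D_t|\le2\ell(t)$. In both ranges,
\begin{align}\label{E track}
 \log N_t\ge I(t)+\kappa|D_t|-6\kappa^2\ell(t).
\end{align}
Set $\sigma:=s_0$ on $\{\tau=s_0\}$, and otherwise
\[
 \sigma:=\inf\{t\ge\tau:\log g(\gamma(t),t)\le I(t)-6\kappa^2\ell(t)\}.
\]

We claim that $\sigma$ is finite. Since $\dot\gamma$ has the sign of $X-\gamma$ after $\tau$, we have $|\gamma(t)|\le\tau\vee\max_{u\le t}|X_u|$. Thus, almost surely, $|\gamma(t)|\le2\ell(t)$ for all $t$ beyond some $t_1\ge\tau$. Freezing $\gamma$ at $t_1$ moves it by at most $4\ell(t)$ at time $t$ and does not increase $I$. If $\sigma$ were infinite, then $\gamma(\cdot\wedge t_1)$ would be a $(-c)$-escape path from $\tau$, because $6\kappa^2+4\kappa\le c$. This proves the claim.

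Next, on $\{\tau>s_0\}$ we have $\log f(\gamma(t),t)<I(t)-c\,\ell(t)$ for all $t\in[s_0,\sigma]$. Otherwise $\gamma(\cdot\wedge t)$ would be a $(-c)$-escape path from $t\wedge\tau$, with $r=t$. By \eqref{E track} and the Lipschitz assumption, it follows that $F\le N$ on $[s_0,\sigma]$ and $G_\sigma\le N_\sigma$ on $\{\tau>s_0\}$. On $[0,s_0]$, both $F$ and $G$ are dominated by the integrable variable $\exp(\kappa(1+s_0+\max_{t\le s_0}|X_t|))$. Finally, $p(\sigma)\ge p(\tau)>0$. So $\sigma$ is a counterexample.
\end{proof}

\subsection{The self-normalized condition}

The detour in the next proof leaves the unit drift at a time when the path lies far below the diagonal. It then lowers the drift in small steps, each paid for by $\psi$. Condition \eqref{E DC} ensures that these steps bring the drift down to zero.

\begin{proof}[Proof of Theorem~\ref{T self}, sufficiency]
We verify (iii) with $f=0$. Fix $K\ge1$.

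\emph{Step 1: leaving the diagonal.}
By the Appendix, $\varphi_*(t):=\varphi_1(t)+Kt/\varphi_1(t)$ is a lower function. Choose $n>1$ such that, on $[n,\infty)$, the ratio $\varphi_1(t)/t$ is nonincreasing and
\[
 \varphi_1(t)^2\ge Kt,\qquad\varphi_*(t)\le t/2,\qquad\varphi_0(t)\le t.
\]
Take $n$, and then $N>n$, so large that the event
\[
 H_1:=\{B_t>-\varphi_0(t)\text{ for all }t\ge n\}\cap\{-B_n<\varphi_*(n)\}\cap\{-B_t\ge\varphi_*(t)\text{ for some }t\in[n,N)\}
\]
has probability at least $1-2/K$. Put
\[
 \tau:=\inf\{t\ge n:t-X_t\ge\varphi_*(t)\}\wedge N,\qquad\theta:=\frac{3\varphi_*(\tau)}{2\tau}\in(0,3/4].
\]

\emph{Step 2: the drift.}
Let $w_0>0$ be the minimum of $w$ on $[-1,1-\varphi_1(N)/N]$, and put $\epsilon:=1\wedge(w_0/5)$. By \eqref{E DC}, $\psi$ is unbounded. Let $t_j:=\inf\{t:\psi(t)\ge4^j\}$ and, for large $j$, $\delta_j:=\epsilon2^j/\sqrt{t_j}$. Integrating the inequality $\sqrt{\psi(t)}\le1+\sum_{j\ge0}2^{j+1}\1_{\{t\ge t_j\}}$ against $t^{-3/2}\dd t$ shows that $\sum_j\delta_j=\infty$. Choose $m$ such that $t_m>N$, $\epsilon4^m\ge N$, and the event
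\[
 H_2:=\{|B_{t_j}|\le2^j\sqrt{t_j}\text{ for all }j\ge m\}
\]
has probability at least $1-1/K$. Define $h_t:=1$ for $t\le\tau$ and
\[
 h_t:=\Big(1-\theta-\sum_{j\ge m:\,t_j<t}\delta_j\Big)^+\qquad(t>\tau).
\]
This drift vanishes after a deterministic time, so it defines a detour. We now work under $\Q^M$, with $B=X-\int_0^\cdot h_t\dd t$. On $H_1$ we have $\tau-X_\tau=\varphi_*(\tau)$.

\emph{Step 3: the path stays in the wedge.}
A Brownian motion reaches the line $a+bu$, where $a,b>0$, with probability $e^{-2ab}$. Hence
\[
 H_3:=\left\{B_t-B_\tau<\frac{K\tau}{\varphi_1(\tau)}+\frac\theta3(t-\tau)\text{ for all }t\ge\tau\right\}
\]
has probability at least $1-e^{-K}$. On $H_1\cap H_3$, for $t\ge\tau$,
\[
 t-X_t>\varphi_1(\tau)+\frac{2\theta}3(t-\tau)\ge\frac{\varphi_1(\tau)}\tau\,t\ge\max\left\{\varphi_1(t),\frac{\varphi_1(N)}N\,t\right\}.
\]
Also $X_t\ge B_t>-\varphi_0(t)\ge-t$. It follows that
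\begin{align}\label{E G low}
 \log G_t\ge\frac{X_t^2}{2t}+w_0\psi(t)\qquad(t\ge\tau).
\end{align}

\emph{Step 4: the size of $M$.}
If $h$ drops from $b$ to $b-d$ at time $u$, set $J_u:=d(X_u-bu)+d^2u/2$. Summation by parts gives
\[
 \log M_t=h_tX_t-\frac{h_t^2t}2+\sum_{u<t}J_u\le\frac{X_t^2}{2t}+\sum_{u<t}J_u.
\]
On $H_1$, the first drop contributes
\[
 J_\tau=-\theta\varphi_*(\tau)+\frac{\theta^2\tau}2=-\frac{3\varphi_*(\tau)^2}{8\tau}\le-\frac{3K}8.
\]
For a drop at $t_j$ we have $d\le\delta_j$ and, on $H_2$,
\[
 X_{t_j}-bt_j=B_{t_j}+\int_0^{t_j}(h_u-b)\dd u\le B_{t_j}+N+\sum_{m\le i<j}\delta_it_i\le N+(1+\epsilon)2^j\sqrt{t_j}.
\]
Thus $J_{t_j}\le dN+3\epsilon4^j$. The sizes of all drops add up to one. So, if $k\ge m$ is the last index with $t_k<t$, the drops at $t_m,\dots,t_k$ contribute at most
\[
 N+4\epsilon4^k\le5\epsilon4^k\le w_0\psi(t).
\]
Comparing with \eqref{E G low}, we obtain $\log(G_t/M_t)\ge3K/8$ for all $t\ge\tau$ on $H_1\cap H_2\cap H_3$. (At $t=\tau$, use the continuity of $X$ and $M$.) This event has probability at least $1-3/K-e^{-K}$, which proves (iii).
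\end{proof}

\begin{proof}[Proof of Theorem~\ref{T self}, necessity]
In each case we give an almost surely finite counterexample. Note that $g$ is bounded on bounded time intervals.

If $\varphi_0$ is a lower function, then $\sigma:=\inf\{t:X_t\le-\varphi_0(t)\}$ is finite, $G_\sigma=0$, and $p(\sigma)>0$.

If $\varphi_1$ is an upper function, then $\sigma:=\inf\{t\ge n:X_t\le t-\varphi_1(t)\}$ is finite and satisfies $p(\sigma)>0$ for large $n$. Moreover, $G_\sigma=0$ unless $\sigma=n$.

Suppose that the integral in \eqref{E DC} is finite. By monotonicity, $\sum_k2^{-k}\sqrt{\psi(4^{k+1})}<\infty$. With $\overline w:=\max_{[0,1]}w$, put
\[
 d_k:=2^{-k}\sqrt{2\left(\overline w\,\psi(4^{k+1})+k\right)},\qquad y_k:=\sum_{j\ge k}d_j<\infty,
\]
and choose $m\ge1$ with $y_m\le1/2$. Define $b(t):=y_{k+1}t$ for $t\in[4^k,4^{k+1})$ and $k\ge m$, and let $\sigma:=\inf\{t\ge4^m:X_t\le b(t)\}$. Since $0\le b(t)\le t/2$, the time $\sigma$ is finite and $p(\sigma)>0$.

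For $k>m$, consider the event $A_k:=\{4^k\le\sigma<4^{k+1}\}$. On $A_k$ we have $X_{4^k}\ge y_k4^k$ and $X_\sigma=y_{k+1}\sigma$. In particular, $\exp(X_\sigma^2/(2\sigma))=\mathcal E(y_{k+1}X)_\sigma$ there. Optional stopping and a change of drift yield
\begin{align*}
 \E[G_\sigma\1_{A_k}]&\le e^{\overline w\psi(4^{k+1})}\,\E\left[\mathcal E(y_{k+1}X)_{4^k}\1_{\{X_{4^k}\ge y_k4^k\}}\right]\\
 &=e^{\overline w\psi(4^{k+1})}\,\W\left(X_{4^k}\ge d_k4^k\right)\le e^{\overline w\psi(4^{k+1})-d_k^24^k/2}=e^{-k}.
\end{align*}
Hence $\E[G_\sigma]<\infty$. The same estimate applies if the indicator in \eqref{E g self} is replaced by $\1_{\{|x|<t\}}$, as in \eqref{E simple}.
\end{proof}

\subsection{The mixed conditions}

\begin{proof}[Proof of Corollary~\ref{C mixed}]
Take $f=0$ and $g(x,t)=\exp(ax+(1/2-a)t-|a-1|\phi(t))$, and observe that $\phi(t)=o(t)$.

For sufficiency we use the drift $h=\1_{[0,\tau]}$. For $a\le1/2$ and $t\ge\tau$,
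\begin{align}\label{E mixed}
 \log\frac{G_t}{M_t}=aB_t-B_\tau+\left(\frac12-a\right)(t-\tau)-(1-a)\phi(t).
\end{align}
Let $a<1/2$ and let $\phi$ be a lower function. Put $\tau:=\inf\{t:t-X_t-\phi(t)\ge K\}\wedge N$. By the Appendix, $\Q^M(\tau<N)\to1$ as $N\uparrow\infty$. On $\{\tau<N\}$, the right-hand side of \eqref{E mixed} is at least
\[
 (1-a)K+a(B_t-B_\tau)+\frac12\left(\frac12-a\right)(t-\tau)-C,
\]
where $C$ depends only on $a$ and $\phi$. The infimum over $t\ge\tau$ of the last three terms is finite, and its law does not depend on $K$ or $N$. This gives (iii).

Let $a=1/2$ and let $-\phi$ be an upper function. Put $\tau:=\inf\{t:t-X_t\ge K\}\wedge N$. On $\{\tau<N\}$, the right-hand side of \eqref{E mixed} equals $K+(B_t-\phi(t))/2$. Since $\inf_{t\ge0}(B_t-\phi(t))>-\infty$, we again obtain (iii).

In the remaining cases, let $\sigma$ be the first time at which $X_t\le b(t)-C$, for a large constant $C$ and the following curve $b$.
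\begin{itemize}
\item If $a<1/2$ and $\phi$ is an upper function, take $b(t)=t-\phi(t)$. Then $G_\sigma=e^{(1-a)C}Z_\sigma$.
\item If $a=1/2$ and $-\phi$ is a lower function, take $b=\phi$. Then $G_\sigma=e^{-C/2}$.
\item If $a>1/2$, take $b(t)=\beta t$, where $\beta\in(0,1)$ and $(1+\beta)/2<a$. Then
\[
 \log\frac{G_\sigma}{\mathcal E(\beta X)_\sigma}=(1-\beta)\left(\frac{1+\beta}2-a\right)\sigma-|a-1|\phi(\sigma)-(a-\beta)C,
\]
which is bounded from above.
\end{itemize}
In each case $\sigma$ is finite, $p(\sigma)>0$, and $\E[G_\sigma]<\infty$.
\end{proof}

\section{Examples}

We first compare Theorem~\ref{T self} with the known conditions.

\begin{ex}[Novikov's condition with a lower function]\label{Ex Novikov}
Let $\phi$ be a regular boundary and a lower function with $\phi=O(\ell)$, for instance $\phi=\sqrt2\,\ell$. In Theorem~\ref{T self}, take
\[
 w(y)=(1-y)^2,\qquad\psi(t)=\frac t{\log^2(e+t)},\qquad\varphi_0=2\ell,\qquad\varphi_1(t)=\phi(t)+\frac t{\phi(t)}.
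\]
With $z=t-x$, the exponent in \eqref{E g self} is at most $t/2-z+2z^2/(3t)$ for large $t$. This bound is convex in $z$. For large $t$ it is at most $t/2-\phi(t)$ at both endpoints $z=\varphi_1(t)$ and $z=t+\varphi_0(t)$. Hence $g(x,t)\le Ce^{t/2-\phi(t)}$ for some constant $C$, and the sufficiency of $\E[\exp(\qv L_T/2-\phi(\qv L_T))]<\infty$ follows. The gain is exponential: along the ray $x=\beta t$ with $0\le\beta<1$, the new exponent is $\beta^2t/2+o(t)$ instead of $t/2+o(t)$.\qed
\end{ex}

\begin{ex}[Quadratic variation without exponential moments]
Let $T=\infty$ and $L=B_{\cdot\wedge\zeta}$, where $\zeta$ is known at time zero, is independent of $B$, and satisfies $\Prob(\zeta>t)=\exp(-t/\log(e+t))$. Since $\E[e^{B_t^2/(2t)}\1_{\{|B_t|<t\}}]\le\sqrt t$, condition \eqref{E simple} holds.

Now let $a\ne1$ and let $\phi$ be any lower function. There are times $t_n\uparrow\infty$ with $\phi^+(t_n)=o(t_n)$, and
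\[
 \E\left[S^{L,a,\phi}_{t_n}\right]\ge\Prob(\zeta>t_n)\exp\left(\frac{(a-1)^2t_n}2-|a-1|\phi(t_n)\right)\to\infty.
\]
So every condition in Corollary~1 of \citet{Ruf} fails, and so do those of \citet{Kry02}. The martingale property itself is clear here by conditioning on $\zeta$; the example serves to separate the criteria.\qed
\end{ex}

The last example concerns the precision of Theorem~\ref{T path}.

\begin{ex}[The order of the gap]\label{Ex gap}
Let $f=0$, and recall that $\ell$ is a lower function. For $g(x,t)=\exp(t/2-\ell(t))$, Corollary~\ref{C mixed} shows that $(f,g)$ is a criterion. However, there is no $c$-escape path with $c>-1$, since the defining inequality fails at its starting time.

For $g(x,t)=\exp(x/2+\ell(t)/2)$, the same corollary shows that $(f,g)$ is not a criterion. Yet $\gamma(t)=t\wedge s$ is a $(1/2)$-escape path from every $s$. Thus neither half of Theorem~\ref{T path} remains true if $\ell$ is replaced by a function of smaller order.\qed
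\end{ex}

\appendix
\section{Lower and upper functions}

A continuous $\phi:[0,\infty)\to\R$ is an \emph{upper function} if, almost surely, $B_t<\phi(t)$ for all large $t$. It is a \emph{lower function} if this event has probability zero. By the zero-one law, there is no third case. We use two published facts.

First, $\limsup_{t\uparrow\infty}(B_t-\phi(t))$ is almost surely $+\infty$ if $\phi$ is a lower function and $-\infty$ if $\phi$ is an upper function \citep[Lemma~2.2]{CS}.

Second, Kolmogorov's test \citep[Sections~1.8 and~4.12]{IM} states that a regular boundary $\varphi(t)=\sqrt t\,\lambda(t)$ is a lower function if and only if
\[
 \int_1^\infty\lambda(t)e^{-\lambda(t)^2/2}\,\frac{\dd t}t=\infty.
\]
If $\varphi$ is a regular boundary and $K>0$, then so is $\varphi(t)+Kt/\varphi(t)$, which corresponds to $\lambda+K/\lambda$. This substitution multiplies the integrand by a factor that tends to $e^{-K}$. Hence $\varphi(t)+Kt/\varphi(t)$ is a lower function whenever $\varphi$ is one.

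\end{document}
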